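\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Dom}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\Exp}{\mathrm e}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[The Blackstock--Crighton equation at large Reynolds number]
{Global well-posedness and exponential stability for the Blackstock--Crighton equation at large acoustic Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

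\begin{abstract}
The Blackstock--Crighton, Kuznetsov and Westervelt equations describe sound of finite amplitude in a dissipative fluid. Their global theory in bounded domains treats the nonlinearity as a perturbation of the damping. This confines the data to size $O(b)$, where $b$ is the diffusivity of sound. We prove global well-posedness and exponential stability for data of size $Mb$, with Dirichlet or Neumann conditions, where the acoustic Reynolds number $M$ may tend to infinity as $b\to0$.

The result holds in every smooth planar domain, where $M=b^{-\delta}$ is allowed for all $\delta<1/14$. In three dimensions it holds in cylinders of arbitrary smooth cross-section, again with a power of $b$, for axisymmetric waves in every smooth domain of revolution, and in all non-resonant domains. We also show that the solutions follow the three-wave resonant system of the cavity uniformly for all time. The proofs rest on space-time $L_3$-estimates for the wave equation, which make the acoustic energy a critical or subcritical quantity.
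\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A sound wave of finite amplitude steepens as it travels, while viscosity and heat conduction smooth it out. The ratio of these two effects is the acoustic Reynolds number, also called the Gol'dberg number. If it is small, the wave dies out before it is noticeably distorted. Cascades of harmonics, sawtooth profiles and saturation, the phenomena for which nonlinear models are needed, occur when it is large \cite{HaBl98}. They are especially pronounced in closed resonators, from which the wave cannot escape \cite{CoSa75,MoSe19}.

We study this regime for the Blackstock--Crighton equation
\begin{equation}\label{BC}
(a\Delta-\partial_t)(u_{tt}-b\Delta u_t-\Delta u)=N_{tt},\qquad N=N(u)=k\,u_t^2+s|\nabla u|^2,
\end{equation}
which goes back to \cite{Bla63,Cri79}. Here $u$ is the velocity potential, the speed of sound has been scaled to one, $b>0$ is the diffusivity of sound, $a$ is the thermal diffusivity and $k\in\R$ measures the nonlinearity of the fluid. The choice $s=1$ gives the Blackstock--Crighton--Kuznetsov equation and $s=0$ gives the Blackstock--Crighton--Westervelt equation. For $a=0$, an integration in time leads to
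\begin{equation}\label{Kuz}
u_{tt}-b\Delta u_t-\Delta u=-N_t .
\end{equation}
Up to the sign of $u$, this is the Kuznetsov equation if $s=1$ and the Westervelt equation if $s=0$. Smooth data of size $\varepsilon$ have acoustic Reynolds number of order $\varepsilon/b$. In applications $\varepsilon$ and $b$ are both small, but their ratio need not be.

For \eqref{Kuz} in bounded domains, global existence and exponential decay of small solutions were proved by Kaltenbacher and Lasiecka \cite{KaLa09,KaLa12} with energy methods and by Meyer and Wilke \cite{MeWi11,MeWi13} with maximal regularity. Rough domains are treated in \cite{DeRP20}, and Boudjeriou and Winkler \cite{BoWi26} have recently weakened the norm in which the data must be small. For \eqref{BC}, the Hilbert space theory is due to Brunnhuber and Kaltenbacher \cite{BrKa14,Bru16}. Our starting point is the work of Brunnhuber and Meyer \cite{BrMe16}, who obtained optimal $L_p$-regularity and exponential stability for Dirichlet and Neumann conditions. In these global results $b$ is fixed, and the quadratic term is absorbed by the damping. Since the low modes of the cavity decay at a rate of order $b$, such an argument requires $\varepsilon\lesssim b$. Bounds that are uniform in $b$ were proved by Kaltenbacher and Nikoli\'c \cite{KaNi22}, on bounded time intervals. To our knowledge, no global result for these equations in a multi-dimensional cavity allows $\varepsilon/b\to\infty$.

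The closest results concern the low Mach number limit of the compressible Navier--Stokes equations. In the whole space the acoustic waves disperse, and Strichartz estimates make them negligible \cite{DeGr99}. On a flat torus they persist, but only parallel plane waves resonate, and the averaged system reduces to viscous Burgers equations; see Masmoudi \cite{Mas01} and Danchin \cite{Dan02}. A general cavity offers neither decay by dispersion nor any knowledge of its resonances.

We fix $\kappa\ge0$ and put $a=\kappa b$ with $0<b\le1$. For a bounded domain $\Omega\subset\R^n$ with boundary $\Gamma$ and outer normal $\nu$, and for $J=(0,T)$ or $J=\R_+$, we consider
\begin{equation}\label{IBVP}
\begin{cases}
\begin{aligned}
u_{tt}-b\Delta u_t-\Delta u&=w,\quad (a\Delta-\partial_t)w=N_{tt} &&\text{in }J\times\Omega,\\
(u,w)=(0,0)\quad&\text{or}\quad(\partial_\nu u,\partial_\nu w)=(0,0) &&\text{on }J\times\Gamma,\\
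(u,u_t,u_{tt})&=(u_0,u_1,u_2) &&\text{on }\{t=0\}\times\Omega .
\end{aligned}
\end{cases}
\end{equation}
For regular compatible data these are the homogeneous conditions $u=\Delta u=0$ and $\partial_\nu u=\partial_\nu\Delta u=0$ of \cite{BrMe16}. If $\kappa=0$, then \eqref{IBVP} stands for equation \eqref{Kuz} with the boundary condition on $u$ alone. We treat four geometric situations.
\begin{enumerate}[label=(G\arabic*), leftmargin=*]
\item $\Omega\subset\R^2$ is any smooth bounded domain.
\item $\Omega=\Sigma\times(0,\ell)\subset\R^3$, where $\Sigma$ is a smooth bounded planar domain or a rectangle.
\item $\Omega\subset\R^3$ is any smooth bounded domain of revolution, and the data are axisymmetric.
\item $\Omega\subset\R^3$ is smooth, bounded and \emph{non-resonant}: its positive eigenfrequencies satisfy $\omega+\omega'=\omega''+\omega'''$ only if $\{\omega,\omega'\}=\{\omega'',\omega'''\}$.
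\end{enumerate}
Nothing is assumed about resonances in (G1)--(G3), and a cylinder with Neumann conditions has infinitely many. Condition (G4) is generic for the Dirichlet problem (Remark \ref{rem:generic}).

Our main result, Theorem \ref{thm:global}, states that for small $b$ problem \eqref{IBVP} is globally well-posed for data of size
\[
b^{\gamma}\ \text{with any }\gamma>\tfrac{13}{14}\ \text{ in (G1)},\qquad
b^{1-1/210}\ \text{ in (G2)},\qquad
c\,b\sqrt{\log(1/b)}\ \text{ in (G3)},
\]
and of size $M(b)\,b$ with $M(b)\to\infty$ in (G4). If $s=1$ and $\kappa>0$, the non-oscillating thermal part of the data is required to be $O(b)$, with an arbitrary constant. In the Neumann case two conserved mean values are normalized to zero. Thus, in all four situations, \emph{every} Reynolds number is allowed once $b$ is small. The solutions decay exponentially at a rate of order $b$ (Theorem \ref{thm:decay}). The nonlinearity acts on them at leading order: they are described for all time by the coupled-mode equations of the cavity (Theorem \ref{thm:limit}). We do not claim that the exponents are optimal, and we do not settle the case of arbitrary data in an arbitrary three-dimensional domain (Remark \ref{rem:open}).

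Our strategy is the following. The acoustic energy and its dissipation are controlled at any Reynolds number, as long as the amplitude stays small. The energy of one order higher changes by the integral of a cubic expression in $u_{tt}$ and $\nabla u_t$. Sobolev's inequality spends $n/2$ derivatives on this term. As for the Navier--Stokes equations, one can afford to spend one derivative, so this is too much if $n=3$. However, over many periods the frequencies well below $b^{-1/2}$ move like free waves. We may therefore use a space-time estimate for the wave equation in place of Sobolev's inequality. This lowers the cost to $5/6$, $8/9$, $1$ and $2/3$ derivatives in the four cases. The idea that averaging can make a three-dimensional nonlinearity behave like a two-dimensional one is due to Babin, Mahalov and Nicolaenko \cite{BMN99}, who count resonant lattice points for rotating fluids. Our main tools are instead the spectral cluster bounds of Smith and Sogge \cite{SmSo07} and the fractal Strichartz estimate of Cho, Ham and Lee \cite{CHL17}.

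Section \ref{sec:prelim} collects notation, linear estimates and the results that we quote. Section \ref{sec:linear} contains the space-time estimates. Section \ref{sec:nonlinear} treats the Dirichlet and Neumann problems together. It proves local well-posedness, the a priori estimates, global well-posedness and exponential stability. Section \ref{sec:limit} identifies the limit $b\to0$. The space-time estimates for cylinders and for domains of revolution are proved in Appendices \ref{app:cyl} and \ref{app:rev}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega$ is as in one of (G1)--(G4). We put $\mu=1/2$ if $n=3$ and fix some $\mu\in(0,1/2]$ if $n=2$. The constants $c$, $C$ and those implied by $\lesssim$ may depend on $\Omega$, $k$, $\kappa$ and $\mu$. Unless stated otherwise, they do not depend on $b$, the time interval or the data.

\subsection{Function spaces, operators and embeddings}
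We write $\norm\cdot$ and $\ip\cdot\cdot$ for the norm and inner product of $L_2(\Omega)$, and $L_rY$ for $L_r(J;Y)$. Let $A$ be the negative Dirichlet or Neumann Laplacian. Let $V=\Dom(A^{1/2})$, which is $H^1_0(\Omega)$ or $H^1(\Omega)$, and put $\norm f_{V_\sigma}=\norm{(1+A)^{\sigma/2}f}$. We denote by $\Pi$, $P_\Lambda$ and $\chi_l$ the spectral projections of $A^{1/2}$ onto $\{0\}$, $[0,\Lambda]$ and $[l,l+1)$. Thus $\Pi=0$ in the Dirichlet case, and $\Pi$ is the mean value in the Neumann case. We use the standard inequalities
\begin{equation}\label{elliptic}
\norm{\nabla f}_{W^1_r}\lesssim\norm{Af}_{L_r}\ \ (2\le r<\infty),\qquad
\norm{\nabla f}_{L_3}\lesssim\norm{A^{1/2}f}_{L_3},\qquad
\norm f_{L_3}\lesssim\norm f_{V_{n/6}} ;
\end{equation}
see \cite{See71} for the second one. They also hold in case (G2), because odd or even reflection in the flat faces turns $\Omega$ into a smooth compact manifold, with or without boundary.

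For bounded $J$ the solution space is
\[
\E(J)=\{u\in C^1(\bar J;\Dom(A)):\ \Delta u\in C(\bar J;H^1),\ u_{tt}\in L_2(J;V)\cap H^1(J;V')\}.
\]
We always write $p=u_t$ and $q=u_{tt}$, and we set
\begin{gather*}
E=\norm{\Delta u}+\norm p_{H^1}+\norm q,\qquad D=\norm{\Delta u}_{H^1}+\norm p_{H^2}+\norm q_{H^1},\\
|u(t)|_b=E(t)+b\norm{\Delta u(t)}_{H^1}+b\norm{p(t)}_{H^2},\qquad
X=X(J)=\sup_{t\in J}|u(t)|_b+b^{1/2}\norm D_{L_2(J)} .
\end{gather*}
Note that $|u|_b\lesssim D$. The data satisfy $u_0,u_1\in\Dom(A)$, $\Delta u_0\in H^1$, $u_2\in L_2$, and their size is
\begin{equation}\label{size}
\varepsilon=|u(0)|_b=\norm{\Delta u_0}+\norm{u_1}_{H^1}+\norm{u_2}+b\norm{\Delta u_0}_{H^1}+b\norm{u_1}_{H^2}.
\end{equation}
For functions on $J\times\Omega$ we abbreviate $[f]=\norm f_{L_\infty L_2}+b^{1/2}\norm f_{L_2H^1}$.

Let $r=2/(1-\mu)$ if $n=2$ and $r=3$ if $n=3$. The amplitude of $u$ is measured by
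\[
m=\norm{(p,\nabla u)}_{L_\infty(\Omega)}+\norm{(p,\nabla u)}_{W^1_r(\Omega)} .
\]
By \eqref{elliptic} and the Gagliardo--Nirenberg inequalities, $m\lesssim E^{1-\mu}(\norm{\Delta u}_{H^1}+\norm p_{H^2})^\mu$. Hence
\begin{equation}\label{amp}
\norm m_{L_\infty(J)}\lesssim b^{-\mu}X,\qquad \norm m_{L_2(J)}\lesssim b^{-1/2}X .
\end{equation}
Multiplication by $p$ or by $\partial_iu$ has norm $O(m)$ on $L_2$ and on $H^1$. Multiplication by $p$ also has norm $O(m)$ on $V$ and on $V'$. Since $N_t=2kpq+2s\nabla u\cdot\nabla p$, we obtain
\begin{gather}
\norm N\lesssim m(\norm p+\norm{\nabla u}),\qquad \norm{N_t}\lesssim mE,\qquad
\norm{N_t}_{H^1}+\norm{(\nabla u\cdot\nabla p)_t}\lesssim mD,\label{prod1}\\
\norm{N_{tt}}_{V'}\lesssim m\norm{q_t}_{V'}+mE+E^{3/2}D^{1/2}.\label{prod2}
\end{gather}
The same bounds hold for each of the two summands of $N$. For \eqref{prod2} we used $\norm{q^2}_{V'}\lesssim\norm q\norm q_{L_3}$ and the identity $\int\varphi\nabla u\cdot\nabla q=-\int q(\nabla u\cdot\nabla\varphi+\varphi\Delta u)$, which holds for $\varphi\in V$ under either boundary condition.

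\subsection{The heat equation and the linearized Westervelt equation}
Define
\[
Kf(t)=f(t)-aA\int_0^t\Exp^{-a(t-t')A}f(t')\,dt' .
\]
If $\kappa=0$, then $K=I$. If $\kappa>0$, $f\in H^1(J;V')$ and $f(0)\in L_2$, then $y=Kf$ is the solution in $L_2V\cap H^1(J;V')$ of
\begin{equation}\label{Keq}
y_t+aAy=f_t,\qquad y(0)=f(0).
\end{equation}

\begin{lemma}\label{lem:K}
The operator $K$ is a contraction on $L_2L_2$ and on $L_2V$. Let $\kappa>0$.
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=*]
\item If $f\in L_\infty L_2\cap L_2V$, then $[Kf]\lesssim[f]$.
\item If $f\in H^1(J;L_2)$, then
$\norm{Kf}_{L_\infty L_2}^2+b\norm{\nabla Kf}_{L_2L_2}^2\lesssim\norm{f(0)}^2+\norm f_{L_2L_2}\norm{f_t}_{L_2L_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the eigenspace of $A$ with eigenvalue $\lambda$, the operator $K$ is the causal Fourier multiplier $i\tau/(i\tau+a\lambda)$, whose modulus is at most one. The Cauchy--Schwarz inequality on each eigenspace gives $\norm{f(t)-Kf(t)}\le a^{1/2}\norm{\nabla f}_{L_2L_2}$, and (i) follows. For (ii), test \eqref{Keq} with $y$ and use $\norm y_{L_2L_2}\le\norm f_{L_2L_2}$.
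\end{proof}

Let $\F(J)=C(\bar J;L_2)\cap L_2H^1\cap H^1(J;V')$, and put
\[
\norm w_\F=[w]+b^{-1/2}\norm{w_t}_{L_2V'},\qquad \norm u_\E=X+b^{-1/2}\norm{q_t}_{L_2V'} .
\]

\begin{lemma}\label{lem:West}
Let $w\in\F(J)$ and consider the equation $q+bAp+Au=w$.
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=*]
\item Every solution $u\in\E(J)$ satisfies
\[
[Au]+b\norm{Ap}_{L_\infty L_2}+b\norm{Au}_{L_\infty H^1}\lesssim\varepsilon+[w]+[q].
\]
\item If $T\le b$ and $w(0)=u_2+bAu_1+Au_0$, then there is a unique solution $u\in\E(J)$ with data $(u_0,u_1,u_2)$, and $\norm u_\E\lesssim\varepsilon+\norm w_\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $y=Au$ solves $by_t+y=w-q$, so that
\begin{equation}\label{relax}
Au(t)=\Exp^{-t/b}Au_0+b^{-1}\int_0^t\Exp^{-(t-t')/b}(w-q)(t')\,dt' .
\end{equation}
Young's inequality gives (i). For (ii), solve $p_{tt}+bAp_t+Ap=w_t$ with data $(u_1,u_2)$ by expansion in eigenfunctions. Testing with $q=p_t$ gives
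\[
[q]+\norm p_{L_\infty H^1}\lesssim\varepsilon+b^{-1/2}\norm{w_t}_{L_2V'} .
\]
Since $T\le b$, the equation yields the same bound for $b^{-1/2}\norm{q_t}_{L_2V'}$. The function $u=u_0+\int_0^tp$ satisfies \eqref{relax} in $V'$. Hence it belongs to $\E(J)$, and (i) applies. Finally, $b^{1/2}\norm p_{L_2H^2}\le b\norm p_{L_\infty H^2}$.
\end{proof}

\subsection{Estimates from harmonic analysis}
The following bounds hold for both boundary conditions.

\begin{theorem}[\cite{Sog88,SmSo07}]\label{thm:clusters}
We have $\norm{\chi_lf}_{L_r}\lesssim(1+l)^{\delta}\norm f$ for all $l\ge0$ in the following cases.
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=*]
\item On a smooth bounded planar domain, with $(r,\delta)=(3,1/9)$ or $(8,1/4)$.
\item On a smooth bounded domain in $\R^3$, with $(r,\delta)=(5,2/5)$, and hence with $(4,1/3)$.
\item On a closed three-dimensional Riemannian manifold, with $(r,\delta)=(4,1/4)$.
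\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{CHL17}}]\label{thm:CHL}
Let $\sigma>3/4$. Let $\mathfrak m$ be a Borel measure, supported in a fixed ball of $\R^{1+3}$, which gives mass at most $\rho^2$ to every ball of radius $\rho$, for all $\rho>0$. Then $\norm{\Exp^{\pm it\sqrt{-\Delta}}f}_{L_2(\mathfrak m)}\le C_\sigma\norm f_{H^\sigma(\R^3)}$, with $C_\sigma$ independent of $\mathfrak m$.
\end{theorem}

\section{Space-time estimates for the linearized equation}\label{sec:linear}

Let $\calH$ be the space of axisymmetric functions in $L_2(\Omega)$ in case (G3), and let $\calH=L_2(\Omega)$ otherwise. In this section we determine exponents $\beta$ with the following property: for every $\Lambda\ge1$ there is a time $T_\Lambda\ge1$ such that
\begin{equation}\label{S}
\frac1{T_\Lambda}\int_0^{T_\Lambda}\norm{\Exp^{itA^{1/2}}f}_{L_3}^3\,dt\le C\norm f_{V_{\beta/3}}^3\qquad\text{for all }f\in P_\Lambda\calH,
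\end{equation}
with $C$ independent of $\Lambda$. Sobolev's inequality gives $\beta=n/2$. The nonlinear theory needs $\beta\le1$. We begin with an argument of Burq, Lebeau and Planchon \cite{BLP08}.

\begin{lemma}\label{lem:BLP}
If $\norm{\chi_lf}_{L_3}\lesssim(1+l)^\delta\norm f$ for $f\in\calH$ and all integers $l\ge0$, then \eqref{S} holds with $\beta=3\delta+1/2$ and $T_\Lambda=1$.
\end{lemma}

\begin{proof}
Let $L=\sum_ll\chi_l$. The embedding $H^{1/6}\subset L_3$ on the circle gives, for each $x$,
\[
\norm{\Exp^{itL}f(x)}_{L_3(0,2\pi)}^2\lesssim\sum\nolimits_l(1+l)^{1/3}|\chi_lf(x)|^2 .
\]
By Minkowski's inequality, $\norm{\Exp^{itL}f}_{L_3((0,2\pi)\times\Omega)}\lesssim\norm f_{V_{\delta+1/6}}$. The operator $A^{1/2}-L$ is bounded on every $V_\sigma$ and preserves $\calH$. Duhamel's formula therefore transfers the estimate to $\Exp^{itA^{1/2}}$.
\end{proof}

\begin{proposition}\label{prop:S}
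Estimate \eqref{S} holds with
\begin{align*}
&\beta=\tfrac56,\ T_\Lambda=1\ \text{ in case \emph{(G1)}}, &&\beta=\tfrac89,\ T_\Lambda=\Lambda^3\ \text{ in case \emph{(G2)}},\\
&\beta=1,\ T_\Lambda=1\ \text{ in case \emph{(G3)}}, &&\beta=\tfrac23\text{ and some }T_\Lambda<\infty\ \text{ in case \emph{(G4)}}.
\end{align*}
\end{proposition}

\begin{proof}
Case (G1) follows from Lemma \ref{lem:BLP} and Theorem \ref{thm:clusters}(i). Case (G2) is proved in Appendix \ref{app:cyl}. Case (G3) follows from Lemma \ref{lem:BLP} and Proposition \ref{prop:rev}.

In case (G4) we may discard constants and write $f=\sum_{0<\omega\le\Lambda}f_\omega$ with $A^{1/2}f_\omega=\omega f_\omega$. By the non-resonance condition and Theorem \ref{thm:clusters}(ii),
\[
\lim_{T\to\infty}\frac1T\int_0^T\norm{\Exp^{itA^{1/2}}f}_{L_4}^4\,dt\le2\int_\Omega\Big(\sum|f_\omega|^2\Big)^2\le2\Big(\sum\norm{f_\omega}_{L_4}^2\Big)^2\lesssim\norm f_{V_{1/3}}^4 .
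\]
The convergence is uniform on the unit sphere of the finite-dimensional space $P_\Lambda\calH$. So the bound holds, with twice the constant, for some finite $T=T_\Lambda$. Interpolation with the conservation of the $L_2$-norm gives \eqref{S} with $\beta/3=2/9$.
\end{proof}

\begin{remark}\label{rem:generic}
For Dirichlet conditions, (G4) holds for a residual set of smooth topological balls. Indeed, Privat and Sigalotti \cite{PrSi10} prove the following. Let $F_j\colon\R^j\to\R$ be analytic, and suppose that for each $j$ some Lipschitz topological ball has simple eigenvalues $\lambda_1,\dots,\lambda_j$ with $F_j(\lambda_1,\dots,\lambda_j)\neq0$. Then a generic smooth topological ball has this property for all $j$. Let $F_j$ be the product of all expressions $\pm\sqrt{\lambda_{i_1}}\pm\dots\pm\sqrt{\lambda_{i_4}}$, with indices at most $j$, that do not vanish identically. This is a polynomial in $\lambda_1,\dots,\lambda_j$. A suitable domain consists of $j$ disjoint balls, whose radii are close to one and have rationally independent reciprocals, joined into a chain by sufficiently thin tubes.
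\end{remark}

\begin{remark}\label{rem:open}
In an arbitrary smooth domain in $\R^3$, Lemma \ref{lem:BLP} and Theorem \ref{thm:clusters}(ii) give only $\beta=7/6$. Whispering gallery modes show that cluster bounds alone cannot give less than $13/12$; see \cite{SmSo07}. Section \ref{sec:nonlinear} uses the geometry only through \eqref{elliptic} and \eqref{S}. It yields global solutions at every fixed Reynolds number in any smooth domain for which \eqref{S} holds with $\beta\le1$.
\end{remark}

\section{The Dirichlet and Neumann boundary value problems}\label{sec:nonlinear}

We first construct solutions on time intervals of length $b$. We then prove three a priori estimates and combine them with Proposition \ref{prop:S} to continue these solutions for all time.

\subsection{Local well-posedness}
The thermal part of the data is the initial value of $w+N_t$, namely
\[
h_0=u_2+bAu_1+Au_0+2ku_1u_2+2s\nabla u_0\cdot\nabla u_1,\qquad\text{and we put}\quad h(t)=\Exp^{-atA}h_0 .
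\]
We call the data \emph{admissible} if $h_0=0$ when $\kappa=0$, if they are axisymmetric in case (G3), and if
\begin{equation}\label{means}
\Pi h_0=0,\qquad \Pi(u_1+ku_1^2+s|\nabla u_0|^2)=0 .
\end{equation}
For $\kappa=0$, the condition $h_0=0$ just expresses $u_2$ through \eqref{Kuz}. Condition \eqref{means} is void in the Dirichlet case. In the Neumann case it replaces the zero-mean conditions of \cite{BrMe16} by conditions that the nonlinear equation preserves.

A \emph{solution} of \eqref{IBVP} is a function $u\in\E(J)$ with the given initial values such that
\begin{equation}\label{sol}
q+bAp+Au=w,\qquad w=h-KN_t .
\end{equation}
A global solution is a solution on every bounded interval. For $\kappa=0$, \eqref{sol} is \eqref{Kuz}. For $\kappa>0$, by \eqref{Keq}, it says that $w\in L_2V$ and $w_t+aAw=-N_{tt}$ in $V'$, which is the weak form of \eqref{IBVP}. In both cases
\begin{equation}\label{diffeq}
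q_t+bAq+Ap+N_{tt}=-aAw\qquad\text{in }L_2V',
\end{equation}
where the right-hand side is zero if $\kappa=0$. Since $\Pi K=\Pi$, we have $\Pi(q+N_t)=\Pi(w+N_t)=0$ and hence $\Pi(p+N)=0$. Thus \eqref{means} is preserved, and by \eqref{prod1}
\begin{equation}\label{meanbound}
|\Pi p|+|\Pi q|\lesssim mE .
\end{equation}

\begin{proposition}[Local well-posedness]\label{prop:local}
There is $c>0$ such that, for admissible data with $\varepsilon\le cb^{1/2}$, problem \eqref{IBVP} has a solution on $(0,b)$ with $\norm u_\E\lesssim\varepsilon$. It depends Lipschitz continuously on the data, and every other solution coincides with it near $t=0$.
\end{proposition}

\begin{proof}
Let $T\le b$. By \eqref{amp}, \eqref{prod1}, \eqref{prod2} and $\norm D_{L_1(J)}\le X$, every $u\in\E(J)$ satisfies
\[
\norm{N(u)_t}_\F\lesssim b^{-1/2}\norm u_\E^2 .
\]
Polarization gives the corresponding bilinear estimate. Given $\tilde u\in\E(J)$ with the prescribed initial values, let $w=h-KN(\tilde u)_t$. Then $w(0)=u_2+bAu_1+Au_0$ and $\norm w_\F\lesssim\varepsilon+\norm{N(\tilde u)_t}_\F$. This is trivial for $\kappa=0$, and for $\kappa>0$ it is the energy estimate for the heat equation. Let $u$ be the solution from Lemma \ref{lem:West}(ii).

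If $C$ is large and $b^{-1/2}\varepsilon$ is small, the map $\tilde u\mapsto u$ is a contraction on the set of functions with the prescribed initial values and $\norm{\tilde u}_\E\le C\varepsilon$. This set is complete. It is not empty, by Lemma \ref{lem:West}(ii) applied to $\Exp^{-btA}w(0)$. The same estimates give the Lipschitz dependence. For any solution, $\norm u_{\E(0,T)}\to\varepsilon$ as $T\to0$, so it lies in this set when $T$ is small.
\end{proof}

\subsection{A priori estimates}
In this subsection $u$ is a solution with admissible data on a bounded interval $J=(0,T)$ of any length. We assume that
\begin{equation}\label{eta}
\eta:=b^{-(1+\mu)/2}X\le\eta_0
\end{equation}
with a small constant $\eta_0$. This allows $X$ to be much larger than $b$. By Proposition \ref{prop:local} the solution is unique, so it is axisymmetric in case (G3). The energy identities below are justified by mollification in time.

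By \eqref{amp}, both $\norm m_{L_\infty}$ and $\norm m_{L_2}$ are $O(\eta)$, and
\begin{equation}\label{mm}
b^{-1/2}\norm m_{L_\infty}\norm m_{L_2}\lesssim\eta^2 .
\end{equation}
We also have
\begin{equation}\label{wbound}
[h]\lesssim\norm{h_0}\lesssim\varepsilon,\qquad \norm{KN_t}_{L_2L_2}+[KN_t]\lesssim\eta X,\qquad [w]\lesssim\varepsilon+\eta X .
\end{equation}
The first bound uses $\Pi h_0=0$. The second follows directly from \eqref{prod1} if $\kappa=0$. If $\kappa>0$, apply Lemma \ref{lem:K}(i) to $2kpq$ and Lemma \ref{lem:K}(ii) to $f=2s\nabla u\cdot\nabla p$, for which $\norm f_{L_2L_2}\norm{f_t}_{L_2L_2}\lesssim\eta^2X^2$ by \eqref{prod1} and \eqref{mm}. The third bound follows from the first two.

The first estimate controls the dissipation of the acoustic energy.

\begin{lemma}\label{lem:energy}
Let $M\ge1$, $\varepsilon\le Mb$ and $s\norm{h_0}\le M_0b$. Then $b^{1/2}\norm E_{L_2(J)}\le C\Exp^{CM_0^2}Mb$.
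\end{lemma}

\begin{proof}
Put $Z=\sup_J(\norm p+\norm{\nabla u})+b^{1/2}\norm E_{L_2(J)}$. Testing \eqref{sol} with $q$ gives
\[
\norm q^2=\ip wq+\norm{\nabla p}^2-\frac d{dt}\Big(\frac b2\norm{\nabla p}^2+\ip{\nabla u}{\nabla p}\Big).
\]
We integrate this in time and use $Au=w-q-bAp$ and \eqref{meanbound}. Since $b^{1/2}\norm w_{L_2L_2}\lesssim\varepsilon+\eta Z$ and $b^{1/2}X\le b$, we find
\begin{equation}\label{equi0}
b^{1/2}\norm E_{L_2}\lesssim b^{1/2}\norm{\nabla p}_{L_2L_2}+Mb+\eta Z .
\end{equation}
Next we test \eqref{sol} with $p$. Since $2\int p\nabla u\cdot\nabla p=\int p^2Au=\int p^2(w-q-bAp)$, we obtain
\[
\frac d{dt}\int_\Omega\Big(\frac{p^2+|\nabla u|^2}2+\frac{2k-s}3p^3\Big)+b\int_\Omega(1-2sp)|\nabla p|^2
=\ip hp+\ip{(I-K)N_t}p-s\ip{p^2}w .
\]
On the left, $|p|\lesssim\eta$ is small. We estimate the time integrals of the three terms on the right. First, $\Pi h=0$, and an integration by parts in time gives
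\[
\Big|\int_J\ip hp\Big|=\Big|\ip hu\big|_0^T+a\int_J\ip{\nabla h}{\nabla u}\Big|\lesssim\varepsilon Z .
\]
Second, by \eqref{prod1} and \eqref{mm},
\begin{equation}\label{NN}
\big(\norm N_{L_2L_2}+\norm{p^2}_{L_2L_2}\big)\norm{N_t}_{L_2L_2}\lesssim\eta^2Z^2 .
\end{equation}
We have $(I-K)N_t=aA(KN-\Exp^{-atA}N|_{t=0})$ and $\norm{N|_{t=0}}\lesssim\varepsilon$. Lemma \ref{lem:K}(ii) and \eqref{NN} therefore bound the second integral by $C(\varepsilon+\eta Z)Z$. Third, by $w=h-KN_t$ and \eqref{NN},
\[
\Big|\int_J\ip{p^2}w\Big|\lesssim\eta^2Z^2+\int_J\norm h_{H^1}\norm pE
\le\eta^2Z^2+Z\Big(b^{-1}\int_J\norm h_{H^1}^2\norm p^2\Big)^{1/2}.
\]
All these estimates also hold on $(0,t)$ for $t\le T$. Together with \eqref{equi0} they give
\[
Z(t)^2\lesssim M^2b^2+sb^{-1}\int_0^t\norm h_{H^1}^2Z^2\,dt' .
\]
Since $sb^{-1}\norm h_{L_2H^1}^2\lesssim M_0^2$, Gronwall's lemma finishes the proof.
\end{proof}

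The second estimate reduces the control of $X$ to a cubic integral of
\[
z=q+iA^{1/2}p .
\]
Note that $\norm z\lesssim E$ and $\norm z_{V_1}\lesssim D$, and that $\norm q_{L_3}+\norm{\nabla p}_{L_3}\lesssim\norm z_{L_3}$ by \eqref{elliptic}.

\begin{lemma}\label{lem:higher}
We have $X^2\lesssim\varepsilon^2+b^{-1}\varepsilon^3+\int_J\norm z_{L_3}^3\,dt$.
\end{lemma}

\begin{proof}
Put $Y=\sup_J(\norm q+\norm{\nabla p})+b^{1/2}\norm{\nabla q}_{L_2L_2}$.

\smallskip\noindent\textit{Step 1: $X\lesssim\varepsilon+Y$.}
By \eqref{meanbound}, \eqref{wbound}, Poincar\'e's inequality and Lemma \ref{lem:West}(i),
\[
X\lesssim\varepsilon+Y+\eta X+b^{1/2}\norm{Ap}_{L_2L_2}.
\]
To bound the last term, write $w=w^1+w^2$. We take $w^2=0$ if $\kappa>0$ and $w^2=-2s\nabla u\cdot\nabla p$ if $\kappa=0$. In both cases $w^1\in L_2V$ and $[w^1]+b^{1/2}\norm{w^2_t}_{L_2L_2}\lesssim\varepsilon+\eta X$. We test the equation $Ap=w^2_t+(w^1-q)_t-bAq$ with $bAp$ on each eigenspace of $A$ and sum. This gives
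\[
b\int_J\norm{Ap}^2=b\int_J\ip{w^2_t}{Ap}+\Big(\ip{w^1-q}{bAp}-\tfrac12\norm{bAp}^2\Big)\Big|_0^T-b\int_J\ip{\nabla(w^1-q)}{\nabla q}.
\]
Using Lemma \ref{lem:West}(i) again, we get $b^{1/2}\norm{Ap}_{L_2L_2}\lesssim\varepsilon+Y+\eta X$. The term $\eta X$ can be absorbed.

\smallskip\noindent\textit{Step 2: The bound for $Y$.}
Testing \eqref{diffeq} with $q$ gives
\[
\frac12\frac d{dt}\int_\Omega\big((1+2kp)q^2+|\nabla p|^2\big)+b\norm{\nabla q}^2
=-a\ip{\nabla w}{\nabla q}-\int_\Omega\big(kq^3+2sq|\nabla p|^2-sq^2\Delta u\big).
\]
By \eqref{wbound}, the time integral of the first term on the right is $O((\varepsilon+\eta X)Y)$. In the last term we write $\Delta u=q-h+g$ with $g=bAp+KN_t$. Then $\norm g_{L_\infty L_2}+\norm g_{L_2L_2}\lesssim X$. Since $\norm q_{L_4}^2\lesssim E^{1-\mu}D^{1+\mu}$, we have
\[
\int_J\!\int_\Omega q^2|g|\lesssim X^{1-\mu}\norm D_{L_2}^{1+\mu}\norm g_{L_{2/(1-\mu)}L_2}\lesssim\eta X^2 .
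\]
The remaining terms are bounded by $C(\norm z_{L_3}^3+\norm h_{L_3}^3)$, and $\int_J\norm h_{L_3}^3\lesssim\int_J\norm h\norm h_{H^1}^2\lesssim b^{-1}\varepsilon^3$. Thus
\[
Y^2\lesssim\varepsilon^2+b^{-1}\varepsilon^3+\eta X^2+\int_J\norm z_{L_3}^3 ,
\]
and Step 1 gives the claim.
\end{proof}

The third estimate transfers \eqref{S} from free waves to the nonlinear solution.

\begin{lemma}\label{lem:cubic}
Suppose that \eqref{S} holds with $\beta\le1$, and let $1\le\Lambda\le b^{-1/2}$. Then
\[
\int_J\norm z_{L_3}^3\,dt\lesssim\int_JE^{3-\beta}D^\beta\,dt+\Lambda^{n/2-2}b^{-1}X^3+T_\Lambda^{5/2}\Lambda^\beta\big(1+b^{-1/2-\mu}X\big)^3X^3 .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: High frequencies.} By \eqref{elliptic},
\[
\norm{(I-P_\Lambda)z}_{L_3}^3\lesssim\Lambda^{n/2-2}\norm z_{V_{2/3}}^3\lesssim\Lambda^{n/2-2}ED^2 .
\]
The integral of this over $J$ is bounded by the second term of the claim.

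\smallskip\noindent\textit{Step 2: The source term.} By \eqref{diffeq},
\[
z_t-iA^{1/2}z=F,\qquad F:=q_t+Ap=-N_{tt}-bAq-aAw .
\]
We measure $F$ in the norm $\norm F_*=\norm{(1+bA)^{-1/2}F}$, which is dual to $(\norm\varphi^2+b\norm{\nabla\varphi}^2)^{1/2}$ on $V$. Multiplication by $p$ has norm $O(m)$ for the latter norm, and hence for $\norm\cdot_*$. We have
\[
N_{tt}=2kp(F-Ap)+2kq^2+2s(\nabla u\cdot\nabla p)_t .
\]
If $n=2$, then $\norm{q^2}_*\le\norm q_{L_4}^2\lesssim ED$. If $n=3$, then $\norm{q^2}_*\lesssim b^{-1/2}\norm{q^2}_{V'}\lesssim b^{-1/2}ED$. With \eqref{amp} and \eqref{prod1} we obtain
\[
\norm F_*\lesssim\eta\norm F_*+b^{-\mu}XD+b^{1/2}(\norm{\nabla q}+\norm{\nabla w}).
\]
After absorbing the first term, we conclude from \eqref{wbound} and $b\Lambda^2\le1$ that
\begin{equation}\label{source}
\norm{P_\Lambda F}_{L_2V_{\beta/3}}\lesssim\Lambda^{\beta/3}\big(1+b^{-1/2-\mu}X\big)X .
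\end{equation}

\smallskip\noindent\textit{Step 3: Low frequencies.}
Let $I\subset\bar J$ be an interval of length at most $T_\Lambda$, and let $t_0\in I$. Duhamel's formula, Minkowski's inequality and \eqref{S} give
\begin{equation}\label{interval}
\int_I\norm{P_\Lambda z}_{L_3}^3\,dt\lesssim T_\Lambda\norm{P_\Lambda z(t_0)}_{V_{\beta/3}}^3+T_\Lambda^{5/2}\norm{P_\Lambda F}_{L_2(I;V_{\beta/3})}^3 .
\end{equation}
If $T\le T_\Lambda$, we take $I=\bar J$ and bound the first term by $CT_\Lambda\Lambda^\beta X^3$. Otherwise we cover $J$ by subintervals $I$ of length exactly $T_\Lambda$, so that almost every point lies in at most two of them. Averaging over $t_0\in I$ replaces the first term in \eqref{interval} by
\[
\int_I\norm{P_\Lambda z}_{V_{\beta/3}}^3\,dt\lesssim\int_IE^{3-\beta}D^\beta\,dt .
\]
We sum over the intervals, using $\ell_2\subset\ell_3$ and \eqref{source} for the second term.
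\end{proof}

\subsection{Global well-posedness and exponential stability}
We can now prove the main result. Recall that $\varepsilon$ is defined in \eqref{size}.

\begin{theorem}[Global well-posedness at large Reynolds number]\label{thm:global}
Assume one of \emph{(G1)--(G4)}, with Dirichlet or Neumann conditions. Fix $k\in\R$, $s\in\{0,1\}$, $\kappa\ge0$ and $M_0\ge0$. There exist $b_0>0$ and a function $M(b)$, with $M(b)\to\infty$ as $b\to0$, such that the following holds. If $0<b\le b_0$ and $1\le M\le M(b)$, and if the data are admissible with
\[
\varepsilon\le Mb,\qquad s\norm{h_0}\le M_0b,
\]
then \eqref{IBVP} has a unique global solution. It depends continuously on the data on bounded time intervals and satisfies $X(\R_+)\le Rb$. One may take
\begin{align*}
&M(b)=b^{-\delta}\ \text{ for any fixed }\delta\in(0,\tfrac1{14}), && R=CM^7 &&\text{in case \emph{(G1)}},\\
&M(b)=b^{-1/210}, && R=CM^{10} &&\text{in case \emph{(G2)}},\\
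&M(b)=c\sqrt{\log(1/b)}, && R=\Exp^{CM^2} &&\text{in case \emph{(G3)}},
\end{align*}
and $R=CM^4$ in case \emph{(G4)}. The constants $b_0,c,C$ depend only on $\Omega,k,\kappa,M_0$ and $\delta$.

In particular, for every $M\ge1$ there is $b_M>0$ such that, for $b\le b_M$, all admissible data with $\varepsilon\le Mb$ give global solutions.
\end{theorem}

The condition on $h_0$ is void for the Westervelt, Kuznetsov and Blackstock--Crighton--Westervelt equations.

\begin{proof}
In this proof, constants may depend on $M_0$ but not on $M$. Let $\beta$ and $T_\Lambda$ be as in Proposition \ref{prop:S}.

\smallskip\noindent\textit{Step 1: The closed inequality.}
Let $R\ge2M$ and $\Lambda=(C_1R)^{2/(4-n)}$, where $C_1$ is a large constant. Suppose that
\begin{equation}\label{small}
b^{(1-\mu)/2}R+b^{1/2}\Lambda+bR\,T_\Lambda^{5/2}\Lambda^\beta\big(1+b^{1/2-\mu}R\big)^3\le c_1,
\end{equation}
where $c_1$ is a small constant. Let $u$ be a solution on $J=(0,T)$ with $X(J)\le Rb$, and write $X(t)$ for $X((0,t))$. Then \eqref{eta} holds and $\Lambda\le b^{-1/2}$. The last two terms in Lemma \ref{lem:cubic} add up to at most $(C_1^{-1}+c_1)X^2$, so they can be absorbed in Lemma \ref{lem:higher}. Together with Lemma \ref{lem:energy}, this gives
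\begin{equation}\label{closed}
X(t)^2\lesssim M^3b^2+\int_0^tE^{3-\beta}D^\beta\,dt'\quad(t\le T),\qquad \int_JE^2\,dt\lesssim M^2b .
\end{equation}
The constants here do not depend on $R$.

\smallskip\noindent\textit{Step 2: The choice of $R$.}
If $\beta<1$, H\"older's inequality bounds the integral in the first inequality of \eqref{closed} by
\[
X\norm E_{L_2}^{2-\beta}\norm D_{L_2}^\beta\lesssim b^2M^{2-\beta}(X/b)^{1+\beta}.
\]
Hence $X\le CM^{(2-\beta)/(1-\beta)}b$. The exponent equals $7$, $10$ and $4$ in cases (G1), (G2) and (G4). If $\beta=1$, then $\int_0^tE^2D\le X(t)(b^{-1}\int_0^tE^4)^{1/2}$, and therefore
\[
X(t)^2\lesssim M^3b^2+b^{-1}\int_0^tE(t')^2X(t')^2\,dt' .
\]
Gronwall's lemma gives $X\le\Exp^{CM^2}b$. Thus we can fix $R\ge 2M$ of the form stated in the theorem so that, under \eqref{small},
\begin{equation}\label{boot}
X(J)\le Rb\quad\text{implies}\quad X(J)\le Rb/2 .
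\end{equation}

\smallskip\noindent\textit{Step 3: Verification of \eqref{small} for small $b$.}
In case (G1) we choose $\mu=1/2-7\delta$. Then $\Lambda\lesssim R\lesssim b^{\mu-1/2}$, and the left-hand side of \eqref{small} is $O(b^{\mu/2}+bR^{11/6})$, which tends to zero.

For $n=3$ we have $\mu=1/2$ and $\Lambda=(C_1R)^2$. It then suffices that $b^{1/4}R$ and $bR^{4+2\beta}T_\Lambda^{5/2}$ tend to zero. In case (G2) this holds because $R\lesssim b^{-1/21}$ and $4+2\beta+15<21$. In case (G3) it holds because $R\le b^{-1/8}$ if $c$ is small. In case (G4) it holds for each fixed $M$, and we let $M(b)$ tend to infinity sufficiently slowly. Here we may assume that $M$ is an integer, at the cost of enlarging $C$.

\smallskip\noindent\textit{Step 4: Continuation.}
The function $X(t)$ is continuous and tends to $\varepsilon\le Rb/2$ as $t\to0$. By \eqref{boot}, every solution satisfies $X\le Rb/2$ as long as it exists. By \eqref{small} we have $Rb\le c_1b^{1/2}$. So Proposition \ref{prop:local} applies at each time and extends the solution by the fixed length $b$. This proves global existence, uniqueness and continuous dependence.

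The last assertion follows by taking $M_0=CM$, since $\norm{h_0}\lesssim\varepsilon$ whenever $\varepsilon\le b^{1/2}$.
\end{proof}

\begin{theorem}[Exponential stability]\label{thm:decay}
The solution in Theorem \ref{thm:global} satisfies
\[
|u(t)|_b\le Cb\,\min\big\{R,\ \Exp^{CR^2-cbt}\big\},\qquad t\ge0,
\]
where $c,C>0$ are independent of $b$ and $M$.
\end{theorem}

\begin{proof}
Since $\norm z_{L_3}^3\lesssim ED^2$, Lemma \ref{lem:higher} gives $X^2\lesssim|u(t_1)|_b^2+b^{-1}X^3$ on every interval starting at a time $t_1$. By continuity there are $c_0>0$ and $C_0\ge1$ such that
\begin{equation}\label{pert}
|u(t_1)|_b\le c_0b\quad\text{implies}\quad X((t_1,\infty))\le C_0|u(t_1)|_b .
\end{equation}
Let $\Phi(t)=b\int_t^\infty|u|_b^2\,dt'$. Since $\Phi(0)\lesssim R^2b^2$, there is $t_0\lesssim R^2/b$ with $|u(t_0)|_b\le c_0b/C_0$. Then \eqref{pert} applies at every $t\ge t_0$ and gives $\Phi(t)\lesssim|u(t)|_b^2=-\Phi'(t)/b$. Hence $\Phi(t)\lesssim b^2\Exp^{-2cb(t-t_0)}$ for $t\ge t_0$. By \eqref{pert} again, $|u(t+1/b)|_b^2\le C_0^2\Phi(t)$. For $t\le t_0+1/b$ we use the bound $|u(t)|_b\le Rb$.
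\end{proof}

\section{The resonant limit}\label{sec:limit}

We now describe the solutions at a fixed Reynolds number as $b\to0$, using the filtering method of Schochet \cite{Sch94}. Let $(\varphi_j)$ be a real orthonormal basis with $A\varphi_j=\omega_j^2\varphi_j$, and let $f_j$ denote the coefficients of $f$ in this basis. For finite sums of eigenfunctions define
\[
B(f,g)=\lim_{T\to\infty}\frac1T\int_0^T\Exp^{-itA^{1/2}}\big(\re(\Exp^{itA^{1/2}}f)\,\re(\Exp^{itA^{1/2}}g)\big)\,dt .
\]
Then $\norm{B(f,g)}\lesssim\norm f_{V_1}\norm g_{V_{1/2}}$, so $B$ extends by continuity. The resonant system is
\begin{equation}\label{res}
\zeta_\tau+\tfrac12A\zeta+i(k+s)A^{1/2}B(\zeta,\zeta)=0,\qquad\zeta(0)=\zeta^0 .
\end{equation}
With $C_{jlm}=\int_\Omega\varphi_j\varphi_l\varphi_m$, it is the system of coupled-mode equations
\[
\zeta_j'+\frac{\omega_j^2}2\zeta_j+\frac{i(k+s)\omega_j}4\Big(\sum_{\omega_l+\omega_m=\omega_j}C_{jlm}\zeta_l\zeta_m+2\sum_{\omega_l-\omega_m=\omega_j}C_{jlm}\zeta_l\overline{\zeta_m}\Big)=0 .
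\]

\begin{theorem}[Resonant limit]\label{thm:limit}
Assume one of \emph{(G1)--(G4)} and fix $M\ge1$. For $b\to0$, let $u^b$ be the global solutions for admissible data with
\[
\varepsilon\le Mb,\qquad\norm{h_0}=o(b),\qquad b^{-1}(u_1+iA^{1/2}u_0)\to\zeta^0\ \text{ in }L_2(\Omega).
\]
Then \eqref{res} has a unique solution $\zeta\in L_\infty(\R_+;V)\cap C([0,\infty);L_2)$, and
\[
\sup_{t\ge0}\big\|b^{-1}(u^b_t+iA^{1/2}u^b)(t)-\Exp^{itA^{1/2}}\zeta(bt)\big\|\to0 .
\]
\end{theorem}

\begin{proof}
Constants may now depend on $M$. Let $v=p+iA^{1/2}u$, and define $\zeta^b$ by $v(t)=b\,\Exp^{itA^{1/2}}\zeta^b(bt)$. Theorem \ref{thm:decay} gives $\norm{\zeta^b(\tau)}_{V_1}\le C\Exp^{-c\tau}$, and \eqref{meanbound} gives $\Pi\zeta^b=O(b)$. Fix $j$ with $\omega_j>0$. By \eqref{sol},
\begin{equation}\label{mode}
\zeta^b_j(\tau)-\zeta^b_j(0)=b^{-1}\int_0^{\tau/b}\Exp^{-i\omega_jt}\big(h+(I-K)N_t-N_t-bAp\big)_j\,dt .
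\end{equation}
The contribution of $h$ is $O(\norm{h_0}/b)=o(1)$, uniformly in $\tau$. Since $\varphi_j$ is bounded, $N_j$ and $\partial_tN_j$ are $O(b^2)$. The formula $(I-K)N_t=aA(KN-\Exp^{-atA}N|_{t=0})$ then shows that $((I-K)N_t)_j=O(b^3)$. Thus $\zeta^b_j$ is uniformly Lipschitz up to an error $o(1)$. By the compactness of $V\subset L_2$ and the uniform decay, a subsequence of $\zeta^b$ converges in $L_2$, uniformly on $[0,\infty)$, to some $\zeta$ in the stated class.

An integration by parts turns the term containing $-N_t$ in \eqref{mode} into
\[
O(b)-i\omega_j\int_0^\tau\Exp^{-i\omega_j\tau'/b}\,Q_j\big(\Exp^{i\tau'A^{1/2}/b}\zeta^b(\tau')\big)\,d\tau' ,
\]
where $Q_j(v)=N_j$ is a bounded real quadratic form on $L_2$. Up to a small error we may replace $\zeta^b$ by $\zeta$, and then $\zeta$ by finitely many of its modes. By the Riemann--Lebesgue lemma, only products of two modes with signed frequencies $\alpha=\pm\omega_l$, $\alpha'=\pm\omega_m$ and $\alpha+\alpha'=\omega_j$ survive. For these,
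\[
\int_\Omega\varphi_j\nabla\varphi_l\cdot\nabla\varphi_m=\tfrac12(\omega_l^2+\omega_m^2-\omega_j^2)C_{jlm}=(i\alpha)(i\alpha')C_{jlm}.
\]
So $|\nabla u|^2$ and $u_t^2$ make the same contribution, and the limit is $-i(k+s)\omega_j\int_0^\tau B(\zeta,\zeta)_j\,d\tau'$. In the same way the viscous term tends to $-\frac12\omega_j^2\int_0^\tau\zeta_j\,d\tau'$. Hence $\zeta$ solves \eqref{res}.

The difference $y$ of two solutions in $L_\infty(\R_+;V)$ satisfies
\[
\frac d{d\tau}\norm y^2+\norm{A^{1/2}y}^2\le C\norm y^{1/2}\norm y_{V_1}^{3/2},
\]
so $y=0$ by Gronwall's lemma. Consequently the whole family converges.
\end{proof}

\begin{remark}
For plane waves along a cylinder with Neumann conditions, the limit profile of $u_t/b$ is $G(bt,t+x_3)+G(bt,t-x_3)$. In this case \eqref{res} is the Burgers equation $G_\tau+(k+s)GG_\theta=\frac12G_{\theta\theta}$, with data of arbitrary size. The regime of Theorem \ref{thm:global} therefore contains the formation of sawtooth waves, together with arbitrary three-dimensional perturbations of comparable size.
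\end{remark}

\appendix
\section{Cylinders}\label{app:cyl}

We prove Proposition \ref{prop:S} in case (G2). Write $x=(y,x_3)$ with $y\in\Sigma$. After odd or even reflection we have $x_3\in\R/2\ell\Z$ and
\[
v:=\Exp^{itA^{1/2}}f=\sum_{j}\sum_{\xi\in(\pi/\ell)\Z}c_{j\xi}\,\Exp^{i(\xi x_3+t\omega_j(\xi))}\psi_j(y),\qquad\omega_j(\xi)=(\xi^2+\gamma_j^2)^{1/2}.
\]
Here $\psi_j$ are the orthonormal eigenfunctions of $\Sigma$, with eigenvalues $\gamma_j^2$. The part with $\gamma_j=0$ depends only on $t$ and $x_3$. It satisfies \eqref{S} with $\beta=1/2$ by Sobolev's inequality in one variable, and we discard it. Below, $L_r^{\rm av}$ denotes the norm on $(0,T_\Lambda)\times\R/2\ell\Z$ for the measure $T_\Lambda^{-1}dt\,dx_3$, where $T_\Lambda=\Lambda^3$.

The first lemma says that, on average, the wave spreads out along the cylinder. Its proof is the classical counting argument for $L_4$-norms of exponential sums.

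\begin{lemma}\label{lem:A1}
If $f=P_\Lambda f$, then $\norm v_{L_4^{\rm av}L_2(\Sigma)}\lesssim\norm f$.
\end{lemma}

\begin{proof}
By Minkowski's inequality it suffices to treat a single $j$. We majorize the indicator function of $(0,T_\Lambda)$ by $\phi(t/T_\Lambda)$, where $\phi\ge0$ is a Schwartz function with compactly supported Fourier transform, and expand the fourth power. The result is bounded by $C\sum|c_{j\xi_1}c_{j\xi_2}c_{j\xi_3}c_{j\xi_4}|$, summed over
\[
\xi_1+\xi_2=\xi_3+\xi_4,\qquad|\omega_j(\xi_1)+\omega_j(\xi_2)-\omega_j(\xi_3)-\omega_j(\xi_4)|\lesssim\Lambda^{-3}.
\]
On the interval where $\omega_j\le\Lambda$ we have $\omega_j''=\gamma_j^2/\omega_j^3\gtrsim\Lambda^{-3}$. Hence, for fixed $\xi_1$ and $\xi_2$, the frequency $\xi_3$ lies in at most two intervals of length $O(1)$. Schur's test bounds the sum by $C(\sum_\xi|c_{j\xi}|^2)^2$.
\end{proof}

The second lemma improves on Bernstein's inequality in the cross-section, which would give the exponent $1$.

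\begin{lemma}\label{lem:A2}
Let $3/4<\sigma<1$ and $\lambda\ge1$. If $f=P_\lambda f$, then $\norm v_{L_2^{\rm av}L_\infty(\Sigma)}\le C_\sigma\lambda^{(1+\sigma)/2}\norm f$.
\end{lemma}

\begin{proof}
It suffices to prove the estimate on a unit time interval and for large $\lambda$. We write $\norm\cdot_{2,\infty}$ for the norm that is $L_\infty$ in $y$ and then $L_2$ in $(t,x_3)$.

\smallskip\noindent\textit{Step 1: A Euclidean estimate.}
Let $y(t,x_3)$ be a bounded Borel function on a bounded set. The image of Lebesgue measure under $(t,x_3)\mapsto(t,y(t,x_3),x_3)$ satisfies the hypothesis of Theorem \ref{thm:CHL}, up to a constant. Choosing $y(t,x_3)$ so that the supremum is nearly attained, we get $\norm{\Exp^{\pm it\sqrt{-\Delta}}g}_{2,\infty}\lesssim\norm g_{H^\sigma}$ on every fixed ball.

Let $U$ be supported in a fixed ball of $\R^{1+3}$, with $\Box U=\dv_{t,x}G+G_0$, and let $L\ge1$. In Duhamel's formula we use this representation of $\Box U$ for spatial frequencies at most $L$, integrating the time derivative by parts. For the remaining frequencies we use $\Box U$ itself. This yields
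\begin{equation}\label{euclid}
\norm U_{2,\infty}\lesssim L^\sigma\big(\norm G_{L_2}+\norm{G_0}_{L_2}\big)+L^{\sigma-1}\norm{\Box U}_{L_2}.
\end{equation}

\smallskip\noindent\textit{Step 2: Localization.}
As in \cite{SmSo07}, we double $\Sigma$ across its boundary in normal coordinates. This gives a closed surface with a Lipschitz metric. If $\Sigma$ is a rectangle, we reflect it to a flat torus instead. The odd or even extension of $v$ is $H^2$ in space and solves the wave equation of this metric.

Let $L=\lambda^{1/2}$. Cover the space-time region by coordinate balls of radius $1/L$, whose doubles have bounded overlap, in coordinates for which the metric is Euclidean at the center. After rescaling one of these balls to unit size, we have
\[
\Box v=\dv_y(\alpha\nabla_yv)+\alpha'\cdot\nabla_yv,\qquad|\alpha|+|\nabla\alpha|+|\alpha'|\lesssim L^{-1}.
\]
Let $S=\norm v+L^{-1}\norm{\nabla_{t,x}v}+L^{-2}\norm{\nabla_y^2v}$, with $L_2$-norms over the doubled ball. Let $U$ be the product of $v$ with a fixed cut-off function. Then $\Box U=\dv G+G_0$ with $\norm G+\norm{G_0}\lesssim S$, and $\norm{\Box U}\lesssim LS$. So \eqref{euclid} gives $\norm U_{2,\infty}\lesssim L^\sigma S$. In the original variables, the $\norm\cdot_{2,\infty}$-norm of $v$ on the ball is therefore at most
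\[
CL^{1+\sigma}\big(\norm v+\lambda^{-1}\norm{\nabla_{t,x}v}+\lambda^{-2}\norm{\nabla_y^2v}\big),
\]
again with norms over the doubled ball. We square this and sum over the balls. Since $f=P_\lambda f$, the sum is $O(\lambda^{1+\sigma}\norm f^2)$.
\end{proof}

Now fix $\sigma\in(3/4,7/9)$. If $f=P_\Lambda f=P_\lambda f$, the two lemmas and H\"older's inequality give
\[
\frac1{T_\Lambda}\int_0^{T_\Lambda}\norm v_{L_3}^3\,dt\le\norm v_{L_2^{\rm av}L_\infty}\norm v_{L_4^{\rm av}L_2}^2\lesssim\lambda^{(1+\sigma)/2}\norm f^3 .
\]
Since $(1+\sigma)/2<8/9$, a dyadic decomposition in frequency and the triangle inequality prove \eqref{S} with $\beta=8/9$.

\section{Domains of revolution}\label{app:rev}

Let $\Omega\subset\R^3$ be smooth, bounded and invariant under rotations about the $x_3$-axis. We show that axisymmetric clusters obey the same $L_3$-bound as clusters on a closed three-dimensional manifold.

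\begin{proposition}\label{prop:rev}
If $f$ is axisymmetric, then $\norm{\chi_\lambda f}_{L_3}\lesssim(1+\lambda)^{1/6}\norm f$.
\end{proposition}

We may assume that $\lambda$ is large and that $f=\chi_\lambda f$ is real with $\norm f=1$. Then $\norm{\nabla f}\lesssim\lambda$, and $F=(A-\lambda^2)f$ satisfies $\norm F\lesssim\lambda$. The axis meets $\Gamma$ orthogonally in finitely many points, which we call poles. We need two lemmas.

\begin{lemma}\label{lem:B1}
If $x_0$ is a pole and $\rho\ge\lambda^{-1/2}$, then $\int_{\Omega\cap B(x_0,\rho)}(|\nabla f|^2+\lambda^2f^2)\lesssim\rho\lambda^2$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is small. For a smooth function $\phi$ and a smooth vector field $W$ tangent to $\Gamma$, both boundary conditions give the Rellich identities
\begin{align}
\int\phi\,(|\nabla f|^2-\lambda^2f^2)&=\int\phi fF-\int f\nabla\phi\cdot\nabla f,\label{R1}\\
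\int\sum\nolimits_{i,j}\partial_iW_j\,\partial_if\,\partial_jf&=\int F\,W\cdot\nabla f+\frac12\int\dv W\,(|\nabla f|^2-\lambda^2f^2).\label{R2}
\end{align}
Let $\psi$ be a smooth axisymmetric defining function of $\Omega$ with $|\nabla\psi|=1$ on $\Gamma$. We take $W=\tanh(g/\rho)W_0$, where $(g,W_0)$ is one of the pairs
\[
(\psi,\nabla\psi),\qquad(x_1,\ e_1-\partial_1\psi\,\nabla\psi),\qquad(x_2,\ e_2-\partial_2\psi\,\nabla\psi).
\]
In each case $W$ is tangent to $\Gamma$. Since $\psi$ is even in $x_1$ and in $x_2$, we also have $W_0=\nabla g+O(|g|)$. The left-hand side of \eqref{R2} therefore equals
\[
\rho^{-1}\int\cosh^{-2}(g/\rho)\,(\nabla g\cdot\nabla f)^2+O(\lambda^2).
\]
By \eqref{R1} with $\phi=\dv W$, the right-hand side is $O(\lambda^2+\lambda\rho^{-2})=O(\lambda^2)$. The three functions $g$ vanish at $x_0$, and their gradients form a basis there. This proves the bound for $\nabla f$. The bound for $f$ follows from \eqref{R1}, with $\phi$ a cut-off function at scale $\rho$.
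\end{proof}

\begin{lemma}\label{lem:B2}
Let $A'$ be the negative Dirichlet or Neumann Laplacian of a smooth bounded planar domain and $r=8$, or the negative Laplacian of a flat three-dimensional torus and $r=4$. Then, for $g\in\Dom(A')$ and $\lambda^{-1}\le\rho\le1$,
\[
\norm g_{L_r}\lesssim\lambda^{1/4}\big(\rho^{-1/2}\norm g+\rho^{1/2}\lambda^{-1}\norm{(A'-\lambda^2)g}\big).
\]
\end{lemma}

\begin{proof}
For the clusters with $l\le2\lambda$ we use Theorem \ref{thm:clusters} and the Cauchy--Schwarz inequality with the weights $1+\rho^2|l-\lambda|^2$, whose reciprocals sum to $O(1/\rho)$. For the remaining frequencies, the embedding $H^{3/4}\subset L_r$ gives the bound $C\lambda^{-5/4}\norm{(A'-\lambda^2)g}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rev}]
We have to show that $\int_\Omega|f|^3\lesssim\lambda^{1/2}$. On the ball $B$ of radius $\lambda^{-1/4}$ about a pole, Lemma \ref{lem:B1} and Theorem \ref{thm:clusters}(ii) give
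\[
\int_{B\cap\Omega}|f|^3\le\norm f_{L_2(B\cap\Omega)}^{4/3}\norm f_{L_5}^{5/3}\lesssim\lambda^{-1/6}\lambda^{2/3}=\lambda^{1/2}.
\]
Let $\rho(x)$ be the minimum of $1$ and the distance from $x$ to the poles. Since the axis is transversal to $\Gamma$, we have $\dist(x,\Gamma)+\dist(x,\text{axis})\gtrsim\rho(x)$ on $\bar\Omega$. For each dyadic $\rho$ with $\lambda^{-1/4}\lesssim\rho\le1$, we can therefore cover the set where $\rho(x)\sim\rho$ by $O(1)$ balls $B$ of radius $c\rho$, each of which is of one of the two types below. Near each of them the integral of $|\nabla f|^2+\lambda^2f^2$ is $O(\rho\lambda^2)$ by Lemma \ref{lem:B1}.

\smallskip\noindent\textit{Balls at distance $\gtrsim\rho$ from $\Gamma$.}
Let $g$ be the product of $f$ with a cut-off function at scale $\rho$ which equals one on $B$ and is supported in $\Omega$. Then $\norm g\lesssim\rho^{1/2}$ and $\norm{(\Delta+\lambda^2)g}\lesssim\lambda\rho^{-1/2}$. We regard $g$ as a function on a fixed flat torus containing $\Omega$. Lemma \ref{lem:B2} gives $\norm g_{L_4}\lesssim\lambda^{1/4}$, so that
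\[
\int_B|f|^3\le\norm g\norm g_{L_4}^2\lesssim(\rho\lambda)^{1/2}.
\]

\smallskip\noindent\textit{Balls at distance $\gtrsim\rho$ from the axis.}
The meridian section $\Omega'=\Omega\cap\{x_2=0\}$ is a finite union of smooth planar domains. On it $f$ satisfies the same boundary condition, and
\[
-(\partial_1^2+\partial_3^2)f-\lambda^2f=F+x_1^{-1}\partial_1f .
\]
Let $g$ be the product of $f|_{\Omega'}$ with a cut-off function at scale $\rho$ which equals one on the meridian image of $B$ and is supported where $x_1\sim\rho$. Using normal coordinates, we choose it with vanishing normal derivative on $\partial\Omega'$. On its support, integrals over the corresponding ring in $\R^3$ are comparable to $\rho$ times the planar integrals. Hence, in planar norms, $\norm g\lesssim1$ and $\norm{(A'-\lambda^2)g}\lesssim\lambda/\rho$. Lemma \ref{lem:B2} gives $\norm g_{L_8}\lesssim\lambda^{1/4}\rho^{-1/2}$, so that
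\[
\int_{B\cap\Omega}|f|^3\lesssim\rho\,\norm g^{5/3}\norm g_{L_8}^{4/3}\lesssim(\rho\lambda)^{1/3}.
\]
Summing both bounds over dyadic $\rho\le1$ completes the proof.
\end{proof}

\begin{thebibliography}{BMN99}

\bibitem[BMN99]{BMN99} A.~Babin, A.~Mahalov and B.~Nicolaenko, \emph{Global regularity of 3D rotating Navier--Stokes equations for resonant domains}, Indiana Univ. Math. J. 48 (1999), 1133--1176.

\bibitem[Bla63]{Bla63} D.~T.~Blackstock, \emph{Approximate equations governing finite-amplitude sound in thermoviscous fluids}, General Dynamics Corporation report, 1963.

\bibitem[BW26]{BoWi26} T.~Boudjeriou and M.~Winkler, \emph{Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data}, arXiv:2609.02795.

\bibitem[Bru16]{Bru16} R.~Brunnhuber, \emph{Well-posedness and exponential decay of solutions for the Blackstock--Crighton--Kuznetsov equation}, J. Math. Anal. Appl. 433 (2016), 1037--1054.

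\bibitem[BK14]{BrKa14} R.~Brunnhuber and B.~Kaltenbacher, \emph{Well-posedness and asymptotic behavior of solutions for the Blackstock--Crighton--Westervelt equation}, Discrete Contin. Dyn. Syst. 34 (2014), 4515--4535.

\bibitem[BM15]{BrMe16} R.~Brunnhuber and S.~Meyer, \emph{Optimal regularity and exponential stability for the Blackstock--Crighton equation in $L_p$-spaces with Dirichlet and Neumann boundary conditions}, arXiv:1506.02918.

\bibitem[BLP08]{BLP08} N.~Burq, G.~Lebeau and F.~Planchon, \emph{Global existence for energy critical waves in 3-D domains}, J. Amer. Math. Soc. 21 (2008), 831--845.

\bibitem[CHL17]{CHL17} C.-H.~Cho, S.~Ham and S.~Lee, \emph{Fractal Strichartz estimate for the wave equation}, Nonlinear Anal. 150 (2017), 61--75.

\bibitem[CS75]{CoSa75} A.~B.~Coppens and J.~V.~Sanders, \emph{Finite-amplitude standing waves within real cavities}, J. Acoust. Soc. Am. 58 (1975), 1133--1140.

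\bibitem[Cri79]{Cri79} D.~G.~Crighton, \emph{Model equations of nonlinear acoustics}, Annu. Rev. Fluid Mech. 11 (1979), 11--33.

\bibitem[Dan02]{Dan02} R.~Danchin, \emph{Zero Mach number limit for compressible flows with periodic boundary conditions}, Amer. J. Math. 124 (2002), 1153--1219.

\bibitem[DR20]{DeRP20} A.~Dekkers and A.~Rozanova-Pierrat, \emph{Dirichlet boundary valued problems for linear and nonlinear wave equations on arbitrary and fractal domains}, arXiv:2004.05055.

\bibitem[DG99]{DeGr99} B.~Desjardins and E.~Grenier, \emph{Low Mach number limit of viscous compressible flows in the whole space}, Proc. R. Soc. Lond. A 455 (1999), 2271--2279.

\bibitem[HB98]{HaBl98} M.~F.~Hamilton and D.~T.~Blackstock (eds.), \emph{Nonlinear Acoustics}, Academic Press, 1998.

\bibitem[KL09]{KaLa09} B.~Kaltenbacher and I.~Lasiecka, \emph{Global existence and exponential decay rates for the Westervelt equation}, Discrete Contin. Dyn. Syst. Ser. S 2 (2009), 503--523.

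\bibitem[KL12]{KaLa12} B.~Kaltenbacher and I.~Lasiecka, \emph{An analysis of nonhomogeneous Kuznetsov's equation: Local and global well-posedness; exponential decay}, Math. Nachr. 285 (2012), 295--321.

\bibitem[KN22]{KaNi22} B.~Kaltenbacher and V.~Nikoli\'c, \emph{Parabolic approximation of quasilinear wave equations with applications in nonlinear acoustics}, SIAM J. Math. Anal. 54 (2022), 1593--1622.

\bibitem[Mas01]{Mas01} N.~Masmoudi, \emph{Incompressible, inviscid limit of the compressible Navier--Stokes system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 199--224.

\bibitem[MW11]{MeWi11} S.~Meyer and M.~Wilke, \emph{Optimal regularity and long-time behavior of solutions for the Westervelt equation}, Appl. Math. Optim. 64 (2011), 257--271.

\bibitem[MW13]{MeWi13} S.~Meyer and M.~Wilke, \emph{Global well-posedness and exponential stability for Kuznetsov's equation in $L_p$-spaces}, Evol. Equ. Control Theory 2 (2013), 365--378.

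\bibitem[MS19]{MoSe19} M.~P.~Mortell and B.~R.~Seymour, \emph{The evolution of resonance: a multiscale approach to the effect of nonlinearity, frequency dispersion and geometry}, Math. Model. Nat. Phenom. 14 (2019), 403.

\bibitem[PS10]{PrSi10} Y.~Privat and M.~Sigalotti, \emph{The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent}, ESAIM Control Optim. Calc. Var. 16 (2010), 794--805.

\bibitem[Sch94]{Sch94} S.~Schochet, \emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations 114 (1994), 476--512.

\bibitem[See71]{See71} R.~Seeley, \emph{Norms and domains of the complex powers $A_B^z$}, Amer. J. Math. 93 (1971), 299--309.

\bibitem[SS07]{SmSo07} H.~F.~Smith and C.~D.~Sogge, \emph{On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. 198 (2007), 107--153.

\bibitem[Sog88]{Sog88} C.~D.~Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988), 123--138.

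\end{thebibliography}
\end{document}
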